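\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ot}{\otimes}

\begin{document}

\title[Dehn skein theory for subfactor planar algebras]
{Dehn skein theory for subfactor planar algebras with hyperbolic principal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subfactor planar algebra has a finite skein theory of Dehn type,
whose relations lower the number of generators in a diagram, if and only if its
principal graphs are Gromov hyperbolic. In particular all such planar algebras
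are finitely generated, and those of finite depth are presented by finitely many
relations of this kind.
\end{abstract}

\maketitle

\section{Introduction}

Our main theorem decides, from the principal graphs alone, whether a subfactor
planar algebra admits the analogue of Dehn's algorithm. Call a relation
\emph{reducing} if it writes a diagram as a linear combination of diagrams with
fewer labelled boxes. A \emph{Dehn skein theory} consists of finitely many
generators and finitely many reducing relations, together with removal of loops,
such that a diagram with $2n$ boundary points to which no relation applies has at
most $Cn$ boxes. Every closed diagram is then evaluated by applying the relations
in any order. We show that a Dehn skein theory exists exactly when the two
principal graphs are Gromov hyperbolic. This covers all finite graphs and all
trees. Finite generation is a part of the conclusion and is not assumed. We also
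find a gap: in any finitely generated subfactor planar algebra, the number of
boxes needed to span the $n$-box space grows at most linearly or at least
quadratically.

The corresponding statements for groups are Gromov's \cite{Gro}; see also
\cite{Bow, BH}. Their proofs rest on the fact that a local geodesic in a
hyperbolic graph cannot close up. That fact cannot be applied directly here,
because a principal graph is not homogeneous and records only the radial part of
the geometry. For instance, the weights of $SU(2)$ combine like the lengths of
vectors in Euclidean space, although the principal graph is a ray. Most of the
paper deals with this difficulty. We show that it is confined to finitely many
periodic rays, and that along these there is an approximately conserved quantity
from which an exact statement can be extracted.

Kodiyalam and Tupurani \cite{KT} proved that subfactor planar algebras of finite
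depth are finitely presented and singly generated, with no claim that their
relations simplify diagrams. Evaluation algorithms based on simplification were
found for particular families, for example by Kuperberg \cite{Kup}, Landau
\cite{Lan}, Peters \cite{Pet} and Morrison, Peters and Snyder \cite{MPS}. The
jellyfish algorithm, introduced for the extended Haagerup planar algebra in
\cite{BMPS}, may instead increase the number of boxes. The closest earlier results
that derive spanning sets from the shape of a possibly infinite principal graph
are those of Popa \cite{Pop} and of Bigelow and Penneys \cite{BP}, which treat
graphs that neither branch nor merge beyond some depth.

Our constants come from compactness arguments, and we do not list the relations
in any example. We do not claim confluence for diagrams with boundary. In finite
depth we obtain a presentation in the strict sense of \cite{KT}. In infinite depth
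we obtain a presentation modulo negligible elements, and we leave open whether
finitely many further relations always suffice to remove these.

Section 2 sets up notation. Section 3 uses the planar separator theorem to produce
reducing relations from a subquadratic spanning set. Sections 4, 5 and 6 assume
hyperbolicity and treat, in turn, periodic objects, the conserved quantity, and
local geodesics. Section 7 proves the main theorem and Section 8 records some
consequences.

\section{Subfactor planar algebras}

We follow \cite{Jon, KT} for tangles, colours and subfactor planar algebras.
Throughout, $P$ is a subfactor planar algebra of modulus $\delta$. It is spherical
but need not be irreducible.

Let $L$ be a finite set of elements of $P$ of positive colours. A \emph{diagram}
is an $L$-labelled tangle, and $L$ generates $P$ if diagrams span it. In that case
let $a_L(n)$ be the least $A$ such that every $P_m$ with $m\le n$ is spanned by
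diagrams with at most $A$ boxes. Changing the finite generating set changes $a_L$
by at most a constant factor.

A \emph{reducing relation} is an identity $D=\sum c_iD_i$ that holds in $P$ and in
which each $D_i$ has fewer boxes than $D$. The two modulus relations, which remove
a contractible loop, also count as reducing. A diagram is \emph{irreducible} for a
set $\mathcal R$ of reducing relations if no disc inside it cuts out the left side
of one of them. A \emph{Dehn skein theory} on a finite generating set $L$ is a
finite set $\mathcal R$ of reducing relations, including the modulus relations,
such that for some $C$ every irreducible diagram of colour $n$ has at most $Cn$
boxes. Reduction always terminates, and an irreducible closed diagram is empty. So
$\mathcal R$ determines the values of all closed diagrams. It therefore determines
$P$, which is the span of all diagrams modulo the kernel of the trace pairing,
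that is, modulo negligible elements.

We use the unitary category of projections of $P$, see \cite[Section 2.1]{BP},
with direct sums adjoined. Its unit is $1_+\oplus1_-$. Let $X$ be the direct sum
of the single strand with its two shadings, and write $X^n$ for $X^{\ot n}$. Then
$X$ is self-dual and $P_n=\Hom(1_+,X^{2n})$. Objects named by lower case letters
are simple, $d(x)$ is the dimension of $x$, and $x\subset Y$ means that $x$ is a
summand of $Y$.

Let $\Gamma$ be the graph on the simple objects with $N_{xy}=\dim\Hom(y,x\ot X)$
edges between $x$ and $y$. Its two components, rooted at $1_\pm$, are the
principal graphs. Distances refer to $\Gamma$ unless we say otherwise. The depth
$|x|$ is the distance to the root, or equivalently the least $n$ with
$x\subset X^n$. Depths of adjacent vertices differ by exactly $1$. Using $X\ot x$
in place of $x\ot X$ gives the \emph{left graph}, which duality identifies with
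$\Gamma$. Thus each statement below has a mirror image, and we speak of left
distance, left rays and so on.

Since $\sum_yN_{xy}d(y)=\delta d(x)$, the formula
$$\pi(x,y)=\frac{N_{xy}\,d(y)}{\delta\, d(x)}$$
defines a random walk on $\Gamma$. For adjacent $x,y$ we have
$\delta^{-1}\le d(y)/d(x)\le\delta$, $N_{xy}\le\delta$ and
$\pi(x,y)\ge\delta^{-2}$. So a vertex has at most $\delta^2$ neighbours.

Let $0\ne\xi\in\Hom(o,X^m)$. Number the gaps between the $m$ strands, and the two
ends, by consecutive integers, so that an interval $[p,q]$ contains $q-p$ strands.
The isotypic projections of $X^{q-p}$ act on $\xi$. We call $x$ a \emph{label} of
$[p,q]$ if its projection does not kill $\xi$. The \emph{defect} of this label is
the even number $q-p-|x|\ge0$. An interval is \emph{geodesic} if all its labels
have defect $0$.

Projections on nested or disjoint intervals commute. Labels on a chain of nested
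intervals are \emph{joint} if the product of their projections does not kill
$\xi$. Joint labels on part of a chain extend to the whole chain. If $x,y$ are
joint labels of $[p,q]$ and $[p-i,q+j]$, then $y\subset X^i\ot x\ot X^j$. Hence
enlarging an interval by one strand raises the defect by $0$ or $2$.

Given a label $x$ of an interval $I$ with $n$ strands, we may do three things.
\begin{itemize}
\item \emph{Select} $x$, that is, replace $\xi$ by its projection. This creates no
new labels on intervals nested with or disjoint from $I$.
\item \emph{Restrict} to $I$. The projection of $\xi$ lies in a space of the form
$\Hom(x,X^n)\ot\Hom(o,X^i\ot x\ot X^j)$. A suitable functional on the second
factor gives a non-zero vector in $\Hom(x,X^n)$, with no new labels on
subintervals of $I$.
\item \emph{Straighten} $I$. Apply a suitable functional to the first factor and
embed $x$ in $X^{|x|}$. This gives a non-zero vector in which $I$ has become a
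geodesic interval labelled $x$, with no new labels on intervals containing or
disjoint from $I$.
\end{itemize}

The following lemma is a probabilistic form of the biunitarity of Ocneanu's
connection \cite{Ocn}. Let $U$ be a tensor power of $X$, and call $(s,v)$
\emph{$U$-admissible} if $v\subset U\ot s$. On $\Hom(v',U\ot s\ot X)$, let $A_v$
be the action of the $v$-isotypic projection of $U\ot s$, and $B_{s'}$ that of the
$s'$-isotypic projection of $s\ot X$.

\begin{lemma}\label{coupling}
\begin{enumerate}
\item Each isometry $\gamma:v\to U\ot s$ and each $n\ge0$ determine a probability
measure $\mu^n_\gamma$ on $U$-admissible pairs, with marginals $\pi^n(s,\cdot)$
and $\pi^n(v,\cdot)$.
\item For admissible pairs put $c(s,v;s',v')=\max_\gamma\mu^1_\gamma(s',v')$. The
three numbers $c(s,v;s',v')$, $c(s',v';s,v)$ and $\|A_vB_{s'}\|^2$ agree up to
factors bounded in terms of $\delta$ alone.
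\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\tr$ denote normalised traces. Take for $\mu^n_\gamma$ the joint law of
the isotypic projections of $s\ot X^n$ and $U\ot s\ot X^n$ in the state
$T\mapsto\tr((\gamma\ot1)^*T(\gamma\ot1))$. The second marginal is clearly
$\pi^n(v,\cdot)$. For $T\in\End(s\ot X^n)$ the normalised partial trace over $X^n$
is the scalar $\tr(T)$, since $s$ is simple. So the state takes the value $\tr(T)$
on $1_U\ot T$, and this gives the first marginal.

(2) Let $t$ be the maximum of
$|\Tr(\gamma'^*(1\ot\alpha^*)(\gamma\ot1)\beta)|/d(v')$ over isometries
$$\gamma:v\to U\ot s,\quad\gamma':v'\to U\ot s',\quad
\alpha:s'\to s\ot X,\quad\beta:v'\to v\ot X.$$
Let $\alpha,\beta$ run over orthonormal bases, which have at most $\delta$
elements each. The range of $A_v$ is the orthogonal sum over $\beta$ of the spaces
spanned by the $(\gamma\ot1)\beta$. That of $B_{s'}$ is the orthogonal sum over
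$\alpha$ of the spaces spanned by the $(1\ot\alpha)\gamma'$. Moreover
$$\mu^1_\gamma(s',v')=\frac{d(v')}{\delta\, d(v)}\sum_{\alpha,\beta}
\|(1\ot\alpha^*)(\gamma\ot1)\beta\|^2.$$
So both $c(s,v;s',v')$ and $\|A_vB_{s'}\|^2$ are comparable to $t^2$. Exchanging
the two pairs replaces $\alpha,\beta$ by their Frobenius reciprocals and the
closed diagram by its conjugate. The normalisations change only by powers of
$d(s')/d(s)$ and $d(v')/d(v)$.
\end{proof}

\section{Separators and reducing relations}

This section uses neither positivity nor the principal graphs. We need Miller's
form of the planar separator theorem \cite{Mil}: there is an absolute constant
$c_0$ such that a plane triangulation with $V$ vertices, carrying non-negative
weights, has a simple cycle of at most $c_0\sqrt V$ vertices with at most two
thirds of the total weight strictly on each side.

\begin{proposition}\label{gap}
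For each $k$ there are $\epsilon>0$ and $n_0$ with the following property. If $P$
is generated by a finite set $L$ with colours at most $k$, and
$a_L(n)<\epsilon n^2$ for some $n\ge n_0$, then there is a Dehn skein theory on
$L$.
\end{proposition}

\begin{proof}
Consider a diagram without closed strings that has $A$ boxes and $\ell\le A$
boundary points. Shrink each box, and the exterior, to a point and subdivide each
string twice. This gives a simple plane graph with at most $(2k+3)A$ vertices.
Triangulate it, give weight $1$ to each box and $0$ to the other vertices, and
take a separating cycle. Push the cycle slightly to one side, keeping it fixed at
the exterior vertex if it passes through it. We obtain a simple closed curve, or
an arc with its ends on the boundary, that misses the boxes and crosses strings at
most $c\sqrt A$ times, where $c=2kc_0\sqrt{2k+3}$. If $A$ is large in terms of
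$k$, there are at least $A/4$ boxes on each side.

Put $\epsilon=(6c+1)^{-2}$, $A_0=\epsilon n^2$ and $K=2\sqrt{A_0}$. Call a diagram
without closed strings \emph{heavy} if
$$A\ge A_0\quad\text{and}\quad\ell\le A/K+6c\sqrt A.$$
Choose $n_0$ so large that the previous paragraph applies to all heavy diagrams.

Cut a heavy diagram with $A\ge4A_0$ as above. If the cut is a closed curve, the
diagram inside it is heavy. If it is an arc, the two pieces satisfy
$\sqrt{A_1}+\sqrt{A_2}\ge\frac43\sqrt A$, so that
$$\ell_1+\ell_2\le A/K+8c\sqrt A\le\sum_{i=1,2}\bigl(A_i/K+6c\sqrt{A_i}\bigr),$$
and one of them is heavy. Thus every heavy diagram contains one with $A<4A_0$. For
this one, $\ell\le(6c+1)\sqrt A<2n$ and $A>a_L(n)$. So it is a linear combination
of diagrams with fewer boxes.

There are finitely many diagrams without closed strings that have colour at most
$n$ and fewer than $4A_0$ boxes. For each of them that is the left side of some
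reducing relation, put one such relation in $\mathcal R$. Add the modulus
relations. Then all heavy diagrams are reducible. So is every non-empty closed
diagram without closed strings, since it is heavy or has fewer than $A_0$ boxes.
By looking inside an innermost closed string, we see that an irreducible diagram
has no closed strings. If its colour is $m\ge1$ then, not being heavy, it has at
most $\max(A_0,2Km)$ boxes.
\end{proof}

\section{Periodic objects}

In Sections 4 to 6 we assume that both components of $\Gamma$ are hyperbolic. The
present section concerns their coarse geometry.

For $0\le p\le q\le|x|$, a \emph{factor} $x[p,q]$ is any $t$ of depth $q-p$ with
$x\subset X^p\ot t\ot X^{|x|-q}$. A \emph{prefix} $x_q=x[0,q]$ is a vertex on a
geodesic from the root to $x$, and a \emph{suffix} is the mirror notion. Factors
are the suffixes of prefixes, and a factor of a factor is a factor. A \emph{ray}
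is an infinite geodesic $\rho$ starting at a root. Its \emph{$K$-tube} is the set
of vertices within distance $K$ of it.

Put $(x|y)=\frac12(|x|+|y|-\dist(x,y))$, which is an integer, and
$(x|\rho)=\max_i(x|\rho(i))$. By hyperbolicity \cite[III.H.1]{BH} there is an
integer $\Delta\ge1$ such that $\dist(x_p,y_p)\le\Delta$ whenever $p\le(x|y)$, for
all choices of prefixes. It follows that
$$(x|z)\ge\min\{(x|y),(y|z)\}-\Delta,\qquad
0\le\dist(x,\rho)-\bigl(|x|-(x|\rho)\bigr)\le\Delta,$$
and the first inequality also holds with a ray in place of $z$. Two rays are
\emph{asymptotic} if $\dist(\rho(i),\rho'(i))\le\Delta$ for all $i$. In that case
$|(x|\rho)-(x|\rho')|\le\Delta$ for all $x$. Otherwise
$\min\{(x|\rho),(x|\rho')\}$ is bounded independently of $x$.

Write $x\sim_ky$ if $y\subset X^i\ot x\ot X^j$ for some $i,j\le k$. This relation
is symmetric, and $x\sim_ky\sim_lz$ implies $x\sim_{k+l}z$.

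\begin{lemma}\label{factors}
The following hold for all choices of factors.
\begin{enumerate}
\item If $x\sim_ky$ and $q\le\min(|x|,|y|)$, then
$x[p,q]\sim_{25k+6\Delta}y[p,q]$.
\item Let $e=|x|+m-|y|$. If $y\subset x\ot X^m$ and $q\le|x|-e$, then
$x[p,q]\sim_{6\Delta}y[p,q]$. If $y\subset X^m\ot x$ and $p\ge e$, then
$x[p,q]\sim_{6\Delta}y[p+m-e,q+m-e]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $i,j\le k$ and $t\subset X^i\ot x_q$ with
$y\subset t\ot X^{|x|-q+j}$. Then $q-k\le|t|\le q+k$ and
$\dist(t,y)\le|y|-q+3k$. So $(t|y)\ge q-2k$ and $\dist(t,y_q)\le5k+\Delta$. Thus
$x_q\sim_{5k+\Delta}y_q$. Now apply the mirror image of this statement to suffixes
of $x_q$ and $y_q$.

(2) In the first case $(x|y)\ge|x|-e/2$, so $x_q\sim_\Delta y_q$, and we finish as
in (1). The second case is the mirror image.
\end{proof}

\begin{lemma}\label{paths}
Let $\rho$ be a ray and $n\ge0$.
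\begin{enumerate}
\item There is a random path $(y_i)$ in $\Gamma$ such that $y_i$ is a summand of
$X^n\ot\rho(i)$ and equals each summand with probability at least $\delta^{-2n}$.
Every sample path eventually runs along a ray.
\item There are finitely many rays whose $\Delta$-tubes contain all summands of
$X^n\ot\rho(i)$, for all large $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply the mirror image of Lemma \ref{coupling}(1) to
$\rho(i+1)\subset\rho(i)\ot X$. It couples the $n$-step laws of the left walk from
$\rho(i)$ and from $\rho(i+1)$ along edges of $\Gamma$. These couplings define a
Markov chain. Since $|y_0|\le n$ and $|y_i|\ge i-n$, a sample path has at most $n$
downward steps.

(2) Choose $i_0$ so that a downward step occurs after time $i_0$ with probability
less than $\delta^{-2n}$. For $i\ge i_0$, each summand then lies on a sample path
that runs along a ray from time $i_0$ on. There are at most $\delta^{2n}$ summands
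at any time, and non-asymptotic rays are eventually disjoint. So these rays fall
into at most $\delta^{2n}$ asymptotic classes.
\end{proof}

Put $C_0=1100\Delta$. Call $y$ \emph{periodic} if $|y|\ge C_0$ and, for some
choice of factors,
$$y[0,|y|-C_0]\sim_{42\Delta}y[C_0,|y|].$$
Let $Z_0$ consist of $1_\pm$ and all factors of periodic objects. Let $Z_k$ be the
set of $x$ with $x\sim_kz$ for some $z\in Z_0$. These sets are invariant under
duality. By Lemma \ref{factors}(1), all factors of elements of $Z_k$ lie in some
$Z_{k'}$. A ray is \emph{periodic} if it is contained in some $Z_k$.

\begin{proposition}\label{rays}
For each $k$ there is $K$ such that the following hold.
\begin{enumerate}
\item All but finitely many elements of $Z_k$ lie in the $K$-tubes of finitely
many periodic rays.
\item For any ray $\rho$, every $x\in Z_k$ with $(x|\rho)$ sufficiently large lies
in the $K$-tube of $\rho$.
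\end{enumerate}
\end{proposition}

\begin{proof}
Part (2) follows from (1) on replacing $K$ by $K+\Delta$, since the ray near $x$
must be asymptotic to $\rho$.

For (1), first let $k=0$. Fix a ray $\rho$, let $t\in Z_0$ and put $m=(t|\rho)$.
We claim that $|t|<m+C_0$ once $m$ is at least some $m_\rho$. Suppose that
$|t|\ge m+C_0$. Three applications of Lemma \ref{factors}(1), with $k=0$,
$42\Delta$ and $0$, give $t_m\sim_{1068\Delta}t[C_0,m+C_0]$. As $t_m$ is within
$\Delta$ of $\rho(m)$, a prefix $t_{m+C_0}$ is within $1069\Delta$ of a summand of
$X^n\ot\rho(m)$ for some $n\le2C_0$. By Lemma \ref{paths}, for large $m$ it is
within $1070\Delta$ of one of finitely many rays $\rho'$. Then
$(t|\rho')\ge m+30\Delta$. For large $m$ this forces $\rho'$ to be asymptotic to
$\rho$, so $m=(t|\rho)\ge m+29\Delta$. This contradiction proves the claim.

So the elements of $Z_0$ having $\rho(m_\rho)$ as a prefix lie in the
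$(C_0+\Delta)$-tube of $\rho$. The space of rays is compact, so finitely many of
the vertices $\rho(m_\rho)$ meet every ray. By K\"onig's lemma, all but finitely
many vertices have one of them as a prefix. Thus finitely many tubes cover $Z_0$
up to a finite set. Lemma \ref{paths}(2) gives the same for $Z_k$.

Finally, discard the rays whose tubes contain only finitely many elements of
$Z_k$. Each vertex of a remaining ray is within $\Delta$ of a prefix of an element
of $Z_k$, so that ray is periodic.
\end{proof}

\begin{lemma}\label{glue}
For each $k$ there are $k'$ and $R$ with the following property. If $x$ has a
prefix $x'$ and a suffix $x''$ in $Z_k$ with $|x'|+|x''|\ge|x|+R$, then
$x\in Z_{k'}$.
\end{lemma}

\begin{proof}
We choose constants in the following order.
\begin{itemize}
\item Let $K$ be given by Proposition \ref{rays} for $Z_k$. Let $Z_{k_1}$ contain
the rays in that proposition, and everything related by $\sim_{6\Delta}$ to a
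factor of an element of $Z_k$.
\item Let $K_1$ and the left rays $\eta_1,\eta_2,\dots$ be given by the mirror
image of Proposition \ref{rays}(1) for $Z_{k_1}$. Let $Z_{k_2}$ contain the left
$(K_1+2\Delta)$-tubes of these finitely many rays.
\item Let $K_2$ be given by Proposition \ref{rays} for $Z_{k_2}$, and put
$M=K_2+1$.
\end{itemize}
The number $R$ is chosen last.

For large $R$, the prefix $x'$ is in the $K$-tube of one of finitely many rays
$\rho\subset Z_{k_1}$, and $m=(x|\rho)\ge|x'|-K\ge R-K$. It suffices to show that
$|x|<m+M$, for then $x$ is in the $(M+\Delta)$-tube of $\rho$.

Suppose not, and let $y=x_{m+M}$. Then $y\subset\rho(m)\ot X^n$ for some
$n\le M+\Delta$, and $\rho(m)$ is within left distance $K_1$ of some $\eta_j$. By
the mirror image of Lemma \ref{paths}(2), $y$ is within left distance $K_1+\Delta$
of one of finitely many left rays $\eta$. On the other hand, a suffix of $y$ of
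depth $R-K$ is related by $\sim_{6\Delta}$ to a factor of $x''$. So it lies in
$Z_{k_1}$, and hence within left distance $K_1$ of some $\eta_{j'}$. For large $R$
the left rays $\eta$ and $\eta_{j'}$ are therefore asymptotic, which gives
$y\in Z_{k_2}$.

Since $(y|\rho)\ge m-\Delta$ is large, $y$ lies in the $K_2$-tube of $\rho$. Then
$(x|\rho)\ge(y|\rho)\ge m+M-K_2>m$, a contradiction.
\end{proof}

\section{A conserved height}

We now modify the depth by a bounded amount near certain periodic rays, so that
differences of modified depths are nearly conserved by the couplings of Lemma
\ref{coupling}. The modification comes from positive eigenfunctions of the random
walk. These resemble the Martin kernels of hyperbolic graphs \cite{Anc}, but we
construct them directly. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$.

Let $r$ range over a fixed sequence in $(0,\delta^{-2})$ tending to $0$, and put
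$\kappa=r\delta^{-2}$. For the walk started at $x$, let $T$ be the first time at
which the depth is $|x|-N$, and put $H^r_x(N)=\E[r^T]$, with $r^\infty=0$. The
\emph{type} of $x$ is the family $\tau(x)=(H^r_x(N))_{r,\,N\ge0}$. It is a point
of a countable product of copies of $[0,1]$, on which we fix a metric. We usually
omit the superscript $r$. The Markov property gives
\begin{align}
&\kappa H_x(N)\le H_x(N+1)\le rH_x(N)&&(N<|x|),\label{ratio}\\
&H_x(N)=r\sum_y\pi(x,y)H_y(N+|y|-|x|)&&(N\ge1).\label{harm}
\end{align}
If $y\subset X\ot x$, Lemma \ref{coupling}(1) with $U=X$ couples the walks from
$x$ and $y$ so that their depths differ by $1$ at all times. Together with
\eqref{ratio} and \eqref{harm} this gives
\begin{align}
&H_y(N)\ge\kappa^2H_x(N)&&\text{if $x,y$ are adjacent or left adjacent and }
N\le|x|-2,\label{harnack}\\
&H_y(N)\ge H_x(N)&&\text{if $y\subset X\ot x$ and }|y|=|x|+1.\label{mono}
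\end{align}
By \eqref{mono}, the type converges along every left ray.

A \emph{limit type} is a limit of $\tau(x_n)$ with $|x_n|\to\infty$. Call a
periodic ray \emph{good} if, for every $K$, only finitely many limit types arise
from sequences in its $K$-tube.

\begin{lemma}\label{good}
For each periodic ray $\rho$ there are a good ray $\rho^*$ and $n\ge0$ such that,
for all $i\ge n$, some summand of $X^n\ot\rho(i)$ lies in the $\Delta$-tube of
$\rho^*$.
\end{lemma}

\begin{proof}
Choose isometries $\rho(i+1)\to\rho(i)\ot X$. Their composites $\rho(i)\to X^i$
define compatible vector states on the algebras $\End(X^i)$. In these states, the
labels of a chain of nested intervals are jointly distributed random variables.
They are factors of vertices of $\rho$, so they all lie in one $Z_k$.

For fixed $p$, the labels of $[p,p+i]$, $i\ge0$, form a random ray. By Proposition
\ref{rays} it is asymptotic to one of finitely many periodic rays. Average the
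probabilities over $p\le m$ and let $m\to\mathcal U$. One of these rays, $\rho^*$,
has limiting probability $\theta>0$. In particular it has positive probability for
some $p=n$. The label of $[n,i]$ is a summand of $X^n\ot\rho(i)$, so it remains to
show that $\rho^*$ is good.

Averaging in the same way over $q$, the labels of $[q-i,q]$, $i\ge0$, give a
random left ray $(u_i)$. The law of $u_i$ is the averaged law of the label of
$[p,p+i]$. So $u_i$ is within $\Delta$ of $\rho^*(i)$ with probability at least
$\theta$. Hence there are $\theta'>0$ and vertices $w_i$ within $\Delta$ of
$\rho^*(i)$ with $\mathbb P(u_i=w_i)\ge\theta'$.

Every vertex in the $K$-tube of $\rho^*$ is a summand of some $w_i\ot X^M$ with
$M\le K+\Delta$. Fix $M$ and apply the mirror image of Lemma \ref{paths}(1) to the
random left ray $(u_i)$. We get a random sequence $(y_i)$ in which $y_i$ equals
each summand of $w_i\ot X^M$ with probability at least $\theta'\delta^{-2M}$. It
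eventually runs along a left ray, so $\tau(y_i)$ converges almost surely, and
hence in law. Each limit type arising from summands of the $w_i\ot X^M$ is thus an
atom of the limit law, of mass at least $\theta'\delta^{-2M}$. There are finitely
many such atoms.
\end{proof}

Call limit types $H,H'$ \emph{comparable} if for some $c$ we have
$\kappa^cH'(N)\le H(N)\le\kappa^{-c}H'(N)$ for all $r$ and $N$. In each
comparability class choose a representative $H^0$.

For fixed $r$, consider the positive functionals $\Lambda$ on the space of
sequences that are $O(H^0(N))$, subject to $\Lambda(H^0)=1$ and to vanishing on
sequences that are $o(H^0(N))$. They form a non-empty weak$^*$ compact convex set.
Let $\sigma$ be the shift, $(\sigma F)(N)=F(N+1)$. By \eqref{ratio},
$\Lambda\mapsto(\Lambda\circ\sigma)/\Lambda(\sigma H^0)$ is a continuous self-map
of this set. The Schauder--Tychonoff theorem gives a fixed point $\Lambda_r$, so
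that
$$\Lambda_r\circ\sigma=\lambda_r\Lambda_r,\qquad\kappa\le\lambda_r\le r.$$
For $H$ in the class define $\psi_r(H)$ by
$\Lambda_r(H^r)=\lambda_r^{\psi_r(H)}$. Then
$|\psi_r(H)|\le c\log\kappa/\log r\le2c$. Let $\psi(H)$ be the limit of
$\psi_r(H)$ along $\mathcal U$ as $r\to0$. This defines $\psi$ on all limit types,
once and for all.

Given a good ray and a radius $K$, define the \emph{height} of a vertex $x$ in the
$K$-tube to be
$$\omega(x)=|x|+\psi(\tau^*(x)),$$
where $\tau^*(x)$ is a nearest point to $\tau(x)$ among the limit types of that
tube. Note that $\omega(x)-|x|$ takes finitely many values.

\begin{proposition}\label{conserve}
Let $\rho,\rho'$ be good rays, $K,e\ge0$ and $\epsilon>0$. Let $s,s'$ be adjacent
vertices in the $K$-tube of $\rho$, and $v,v'$ adjacent vertices in the $K$-tube of
$\rho'$. If their depths are sufficiently large, the following hold.
\begin{enumerate}
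\item $|\omega(s)-\omega(s')|\le1$, and likewise for $v,v'$.
\item Whenever $U=X^m$ with $m+|s|-|v|\le e$, and $\|A_vB_{s'}\|\ge\epsilon$ on
$\Hom(v',U\ot s\ot X)$, we have $\omega(v)-\omega(s)=\omega(v')-\omega(s')$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that there is a sequence of counterexamples, indexed by $n$, with depths
tending to infinity. All limits in $n$ are taken along $\mathcal U$.

Let $\Gamma_s$ be the limit of the pointed graphs $(\Gamma,s_n)$. Its vertices are
classes $z=(z_n)$ of sequences at bounded distance from $(s_n)$. It has bounded
valence and inherits transition probabilities $\pi$, types $\tau(z)=H_z$, tubes
around $\rho$, and the function $h(z)=\lim(|z_n|-|s_n|)$. Define $\Gamma_v$ in the
same way from $v_n$ and $\rho'$. We write $s,s',v,v'$ for the limit vertices. Each
tube carries finitely many types. For $z$ in the $K$-tube we have
$\tau^*(z_n)=\tau(z)$ for $\mathcal U$-almost all $n$. So it suffices to prove the
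two conclusions in the limit, with $h+\psi\circ\tau$ in place of $\omega$.

\emph{Step 1: an eigenfunction.} By \eqref{harnack} all types on $\Gamma_s$ are
comparable. Fix $r$, put $G_N(z)=H_z(N+h(z))$, and let
$$f(z)=\Lambda_r\bigl(N\mapsto G_N(z)\bigr)=\lambda_r^{h(z)+\psi_r(\tau(z))}.$$
By \eqref{harm}, $f(z)=r\sum_{z'}\pi(z,z')f(z')$. Hence $f(z)\ge\kappa f(z')$ for
adjacent vertices, and $h+\psi_r\circ\tau$ has Lipschitz constant at most
$\log\kappa/\log r$. This tends to $1$ as $r\to0$. The same applies to $\Gamma_v$,
and (1) follows. From now on we consider counterexamples to (2).

\emph{Step 2: a return formula.} Let $(z_j)$ be the walk in $\Gamma_s$ from $z$,
and $T$ the first time that it is in the $3\Delta$-tube. We claim that
\begin{equation}\label{return}
f(z)=\E[r^Tf(z_T);\,T<\infty].
\end{equation}
If $x$ is outside the $3\Delta$-tube of $\rho$ and $\dist(x,y)\le2\Delta$, then
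$(x|y)\ge|x|-2\Delta\ge(x|\rho)$, so $(y|\rho)\ge(x|\rho)-\Delta$. Since the depth
is at least the Gromov product, it follows that $h(z_j)\ge-j/2-c$ for $j\le T$,
with $c$ depending only on $z$.

Let $T'$ be the minimum of $T$ and the first time at which $h=-N$. By \eqref{harm}
and optional stopping, $G_N(z)=\E[r^{T'}G_N(z_{T'})]$. The tube has finitely many
types, so \eqref{ratio} gives
$G_N(z_{T'})\le c_1\kappa^{\min(0,h(z_{T'}))}H^0(N)$, whichever of the two times
comes first. Therefore
$$r^{T'}G_N(z_{T'})\le c_2(\delta\sqrt r)^{T'}H^0(N),$$
with $c_2$ independent of $N$. Recall that $\delta\sqrt r<1$. For fixed $j$ and all
large $N$ we get
$$\bigl|G_N(z)-\E[r^TG_N(z_T);\,T\le j]\bigr|\le c_2(\delta\sqrt r)^jH^0(N).$$
The expectation is a finite sum. Applying $\Lambda_r$ and letting $j\to\infty$
proves \eqref{return}.

\emph{Step 3: the two graphs have the same $\lambda_r$.} Since $A_{v_n}\ne0$, we
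have $v_n\subset U_n\ot s_n$. So the left Gromov product of $s_n$ and $v_n$ is at
least $|s_n|-e/2$, which tends to infinity. Both sequences lie in one $Z_k$. By
the mirror image of Proposition \ref{rays} they are, for $\mathcal U$-almost all
$n$, within bounded left distance of a single left ray. The type converges along
this ray. By \eqref{harnack}, $\tau(s)$ and $\tau(v)$ are both comparable to the
limit, and hence to each other.

\emph{Step 4: discreteness.} Call $(z,w)\in\Gamma_s\times\Gamma_v$ admissible if
$(z_n,w_n)$ is $U_n$-admissible for $\mathcal U$-almost all $n$. Then
$h(w)-h(z)\le e$. Suppose also that $z$ is in the $3\Delta$-tube.

The numbers $m_n+|z_n|-|w_n|$ are bounded. By Lemma \ref{factors}(2), $w_n$ has a
suffix of depth $|z_n|-O(1)$ related by $\sim_{6\Delta}$ to a suffix of $z_n$. It
also has a prefix of depth $|w_n|-O(1)$ within $\Delta$ of $\rho'$. Both lie in a
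set $Z_k$ that does not depend on $(z,w)$, and their overlap tends to infinity. By
Lemma \ref{glue} and Proposition \ref{rays}(2), $w$ lies in a tube whose radius
does not depend on $(z,w)$.

So only finitely many types occur among such pairs. By Step 3,
$$Q(z,w):=\frac{f(w)}{f(z)}
=\lambda_r^{\,h(w)-h(z)+\psi_r(\tau(w))-\psi_r(\tau(z))}.$$
As $\lambda_r<1$ and $h(w)-h(z)$ is an integer bounded above, $Q$ attains a
minimum on any non-empty set of admissible pairs with $z$ in the $3\Delta$-tube.

\emph{Step 5: a minimum principle.} Call two admissible pairs \emph{linked} if the
limit of the numbers $c$ of Lemma \ref{coupling}(2) is positive. By that lemma the
relation is symmetric, and $(s,v)$ is linked to $(s',v')$. Let $\mathcal C$ be
their connected component.

At each pair in $\mathcal C$, any sequence of isometries gives in the limit a
coupling of the two one-step laws that is supported on linked pairs. Any given
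link is charged by one such coupling. Choosing one coupling at each pair defines a
Markov chain $(z_j,w_j)$ on $\mathcal C$, for which $r^jf(w_j)$ is a positive
martingale.

By \eqref{return}, $\mathcal C$ contains pairs whose first coordinate is in the
$3\Delta$-tube. Let $Q_0$ be the minimum of $Q$ on these. For every
$(z,w)\in\mathcal C$,
$$f(w)\ge\E[r^Tf(w_T);\,T<\infty]\ge Q_0\,\E[r^Tf(z_T);\,T<\infty]=Q_0f(z).$$
Thus $f(w)-Q_0f(z)$ is non-negative on $\mathcal C$ and vanishes somewhere. It
equals $r$ times its own average under each of the couplings. So it vanishes at
every pair linked to one of its zeros, and hence on all of $\mathcal C$. In
particular $Q(s,v)=Q(s',v')$ for each $r$. Comparing exponents and letting $r\to0$
proves (2).
\end{proof}

\section{Overlapping geodesics}

An \emph{$R$-overlap} is a non-zero $\xi\in\Hom(v,X^{l+J})$, with $l\ge0$,
$J\ge R$ and total interval $[-l,J]$, for which $[-l,R]$ and $[0,J]$ are both
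geodesic. Its defect is $l+J-|v|$. We will show that this defect is bounded once
$R$ is large. We begin with the periodic case.

\begin{proposition}\label{periodiccase}
For each $k$ there is $C_1$ such that, for every $C$ and all $R$ sufficiently large
in terms of $k$ and $C$, the following holds. Let $\xi$ be an $R$-overlap of defect
at most $C$. Suppose that all labels of $[-l,j]$ and of $[0,j]$, for $R\le j\le J$,
lie in $Z_k$. Then the defect of $\xi$ is at most $C_1$.
\end{proposition}

\begin{proof}
By Proposition \ref{rays} and Lemma \ref{good} there are $n_0$, $K_0$ and finitely
many good rays, depending only on $k$, with the following property. For every
$x\in Z_k$ of large depth, some summand $x^*\subset X^n\ot x$ with $n\le n_0$ lies
in the $K_0$-tube of one of these rays.

We first move the two left ends so as to land near good rays. Select a label $s$
of $[0,R]$, and take $s^*\subset X^n\ot s$ near a good ray $\rho$. Insert $n$
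nested cups at position $0$. Select $s^*$ on the interval from the middle of the
cups to position $R$. This is possible because the left partial trace of the
$s^*$-isotypic projection acts on $s$ as a positive scalar. Next take
$v^*\subset X^{n'}\ot v$ near a good ray $\rho'$. Add $n'$ strands on the left and
precompose with an isometry $v^*\to X^{n'}\ot v$. The result is a non-zero vector
$$\xi^*\in\Hom(v^*,U\ot X^{n+J}),\qquad U=X^{n'+l+n}.$$

For $R\le j\le J$, let $S_j$ be the set of labels of the interval from the middle
of the cups to position $j$. Let $V_j$ be the set of labels of the interval from
the left end to position $j$. Their elements are summands of $X^n\ot x$ and of
$X^{n'}\ot y$, where $x$ and $y$ are labels of $[0,j]$ and $[-l,j]$ for $\xi$. So
they lie in $Z_{k+n_0}$, and for $t\in S_j$ and $w\in V_j$ we have
$$\bigl||t|-j\bigr|\le n_0,\qquad|w|\ge l+j-C-n_0,\qquad
|w|\ge l+R-n_0\ \text{ if }j=R.$$
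It follows that $(t|s^*)$ and $(w|v^*)$ are at least $R-C-n_0$. By Proposition
\ref{rays}(2), for large $R$ all $S_j$ lie in the $K$-tube of $\rho$ and all $V_j$
in the $K$-tube of $\rho'$, with $K$ depending only on $k$.

On these finitely many tubes $\omega(x)-|x|$ takes finitely many values. Let $B$
bound their absolute values. Let $\theta>0$ be such that, along an edge, an
increment of $\omega$ that is less than $1$ is at most $1-\theta$. Both constants
depend only on $k$. Take $R$ so large that Proposition \ref{conserve} applies with
$e=C+4n_0$ and $\epsilon=\delta^{-4}$.

We now proceed through $j=R,\dots,J$, making further selections so that $\omega$
has a single value $\sigma_j$ on $S_j$. This holds for $j=R$. Let $\nu_j$ be the
minimum of $\omega$ on $V_j$ at stage $j$. Every element of $S_{j+1}$ is adjacent
to one of $S_j$, and likewise for $V_{j+1}$. There are two cases.

Suppose first that some element of $S_{j+1}$ has height different from
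$\sigma_j+1$. Its height is then at most $\sigma_j+1-\theta$, and we select it.
This enlarges none of the sets $S_i,V_i$ with $i\ge j+1$. Also
$\nu_{j+1}\ge\nu_j-1$.

Suppose instead that $\omega=\sigma_j+1$ on all of $S_{j+1}$. We claim that
$\nu_{j+1}\ge\nu_j+1$. If not, take $w'\in V_{j+1}$ with $\omega(w')<\nu_j+1$ and
a label $t\in S_j$ joint with it. The projections for $w'$ and $t$ commute with
those defining $V_j$ and with those defining $S_{j+1}$. Apply them and contract
the multiplicity spaces. We obtain $0\ne\zeta\in\Hom(w',U\ot t\ot X)$ with
$$\zeta=\sum_{w\in V_j}A_w\zeta=\sum_{t'\in S_{j+1}}B_{t'}\zeta.$$
Only neighbours of $w'$ and of $t$ contribute, so each sum has at most $\delta^2$
non-zero terms. For each such $w$ and $t'$,
$$\omega(w)-\omega(t)\ge\nu_j-\sigma_j>\omega(w')-\omega(t').$$
Proposition \ref{conserve} gives $\|A_wB_{t'}\|<\delta^{-4}$. The inner product of
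the two sums is then less than $\|\zeta\|^2$, which is absurd. This proves the
claim.

Since $\sigma_R\le R+n_0+B$ and $\sigma_J\ge J-n_0-B$, the first case occurs at
most $M=2(n_0+B)/\theta$ times. Therefore
$$|v|+n_0+B\ge\nu_J\ge\nu_R+(J-R)-2M\ge l+J-n_0-B-2M,$$
and we may take $C_1=2(n_0+B+M)$.
\end{proof}

\begin{theorem}\label{overlap}
There are $C$ and $R\ge C$ such that every $R$-overlap has defect less than $C$.
\end{theorem}

\begin{proof}
Let $k$ be the constant $k'$ given by Lemma \ref{glue} for $Z_{6\Delta}$, and let
$C_1$ be given by Proposition \ref{periodiccase} for this $k$. Take an even
$C>C_1+2C_0$, and then a large $R$.

Suppose that some $R$-overlap has defect at least $C$. Let $e(p,q)$ denote the
largest defect of a label of $[p,q]$. Restricting to the first interval $[-l,j]$
with $e(-l,j)=C$, we may assume that the defect is exactly $C$. We will find a
subinterval that contradicts Proposition \ref{periodiccase}.

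Let $-l\le x\le p\le q\le R-C$ and $j\ge R$. If $t,u$ are joint labels of $[p,q]$
and $[x,j]$, then
\begin{equation}\label{locate}
t\sim_{6\Delta}u[p-x,q-x].
\end{equation}
Indeed, take a label $y$ of $[x,R]$ joint with both. Since $[x,R]$ is geodesic,
$t$ is a factor $y[p-x,q-x]$, and Lemma \ref{factors}(2) applies to
$u\subset y\ot X^{j-R}$. Taking $[x,j]=[-l,J]$, we see that any two labels of
$[p,q]$ are related by $\sim_{12\Delta}$.

Since $e(0,J)=0$, there is $a\le0$ with $e(a,J)=C-C_0$. Take joint labels of all
the intervals $[x,J]$ with $-l\le x\le a$, and let $u'$ be that of $[a,J]$. For
some $x<a$, the defect of the label $u$ of $[x,J]$ exceeds that of $u'$ by exactly
$C_0$. Put $q=R-C$. Let $t$ be a label of $[a+C_0,q]$ joint with $u'$, and $t'$ a
label of $[a,q-C_0]$ joint with $u$. By \eqref{locate} and Lemma \ref{factors}(2),
$$t\ \sim_{6\Delta}\ u'[C_0,q-a]\ \sim_{6\Delta}\ u[a-x,q-x-C_0]\
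\sim_{6\Delta}\ t'.$$
So every label of $[a+C_0,q]$ is related by $\sim_{42\Delta}$ to every label of
$[a,q-C_0]$. It follows that every label of $[a,R-C]$ is periodic.

Since $e(a,R)=0$, the mirror argument gives $b\ge R$ with $e(a,b)=C-2C_0$ such
that every label of $[C,b]$ is periodic.

Let $R\le j\le b$, and let $w$ be a label of $[a',j]$, where $a'$ is $a$ or $0$.
All labels of $[a',R-C]$ and of $[C,j]$ lie in $Z_0$. By \eqref{locate} and its
mirror image, $w$ has a prefix of depth $R-C-a'$ and a suffix of depth $j-C$, both
in $Z_{6\Delta}$. These depths add up to at least $|w|+R-2C$. So $w\in Z_k$ by
Lemma \ref{glue}.

Now restrict to $[a,b]$, using a label of defect $C-2C_0>C_1$. The result is an
$R$-overlap that contradicts Proposition \ref{periodiccase}.
\end{proof}

\begin{corollary}\label{noloops}
Put $R'=CR+1$. If $2n\ge R'$, no non-zero element of $P_n$ is geodesic on all
intervals of $R'$ strands.
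\end{corollary}

\begin{proof}
Consider non-zero $\xi\in\Hom(1_+,X^{l+m})$, with $m\ge R$ and total interval
$[-l,m]$, for which $[-l,R]$ and all subintervals of $[0,m]$ with at most $R'$
strands are geodesic. A counterexample to the corollary is such a vector with
$l=0$. Take one with $m$ least.

If $m\le R'$, then $\xi$ is an $R$-overlap of defect $l+m\ge C$, which is
impossible. So $m>R'$. Restricting to $[-l,R']$ and applying Theorem \ref{overlap}
gives $e(-l,R')<C$. As $e(-l,j)$ is non-decreasing in $j$, there is
$1\le j\le R'-R$ with $e(-l,j)=e(-l,j+R)$.

Straighten $[-l,j]$, using a label $w$ of largest defect. In the new vector, every
label of the interval from the left end to position $j+R$ has depth at least
$l+j+R-e(-l,j+R)=|w|+R$. So that interval is geodesic. The new vector satisfies
our conditions with $m-j$ in place of $m$, a contradiction.
\end{proof}

\section{The main theorem}

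We now drop the standing assumption of hyperbolicity. We will use Bonk's criterion
\cite{Bon}. In a geodesic metric space, a \emph{$t$-detour} is a path that avoids
the ball of radius $t$ about some point of a geodesic joining its ends. The space
is hyperbolic if the infimal length of a $t$-detour, divided by $t$, tends to
infinity.

\begin{theorem}\label{main}
For a subfactor planar algebra $P$ the following are equivalent.
\begin{enumerate}
\item The principal graph and the dual principal graph are Gromov hyperbolic.
\item There is $R\ge2$ such that, for $2n\ge R$, no non-zero element of $P_n$ is
geodesic on all intervals of $R$ strands.
\item $P$ has a finite generating set $L$ with $a_L(n)=O(n)$.
\item $P$ has a finite generating set $L$ with $\liminf a_L(n)/n^2=0$.
\item $P$ has a Dehn skein theory.
\end{enumerate}
When these hold, there is a Dehn skein theory on every finite generating set.
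\end{theorem}

\begin{proof}
Corollary \ref{noloops} gives $(1)\Rightarrow(2)$ and Proposition \ref{gap} gives
$(4)\Rightarrow(5)$. Irreducible diagrams span, so $(5)\Rightarrow(3)$, and
$(3)\Rightarrow(4)$ is clear. Condition (3) does not depend on the finite
generating set, so the last assertion also follows from Proposition \ref{gap}.

$(2)\Rightarrow(3)$. Let $E\in\End(X^R)$ be the projection onto the summands of
depth less than $R$. These all occur in $X^{R-2}$, so $E$ is a sum of morphisms
that factor through $X^{R-2}$. Let $2n\ge R$, and let $E$ act on the various
intervals of $R$ strands. By (2), the resulting projections on $P_n$ have no common
kernel, so their ranges span $P_n$. Hence $P_n$ is spanned by elements obtained by
attaching one box of colour $R-1$ to an element of $P_{n-1}$. If $L$ consists of
bases of $P_1,\dots,P_R$, then $L$ generates $P$ and $a_L(n)\le n$ by induction.

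$(3)\Rightarrow(1)$. We bound areas from below by a discrete integral
$\oint F\,dG$, a familiar device in metric geometry; compare \cite{Wen}. Let $F,G$
be $1$-Lipschitz real functions on the vertices of $\Gamma$. For a closed walk
$c=(c_i)$ put
$$I(c)=\sum_i\tfrac12\bigl(F(c_i)+F(c_{i+1})\bigr)
\bigl(G(c_{i+1})-G(c_i)\bigr).$$
Let $k$ bound the colours in $L$. Adding a constant to $F$ does not change $I$, so
$|I(c)|\le2k^2$ if $c$ has length at most $2k$. Also $I(c)=0$ if $c$ has length
$2$.

Let $c$ be a closed walk of length $2n$ at a root $1_\pm$. It is the sequence of
joint labels of the intervals $[0,i]$ for some vector in $\Hom(1_\pm,X^{2n})$. This
space is $P_n$ or its rotation by one strand. So we may take the vector to be a
diagram with at most $a_L(n)$ boxes. Build that diagram from the empty one by
successively inserting cups, inserting boxes with all legs pointing upwards, and
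applying caps. At each step, a sequence of joint labels after the step comes from
one before it by inserting or deleting a closed walk. This walk has length $2$ for
a cup or a cap and at most $2k$ for a box. Hence $|I(c)|\le2k^2a_L(n)$, which is at
most $M$ times the length of $c$, with $M$ independent of $F,G$ and $c$.

The same bound holds for any closed walk $c$. To see this, walk from the root to
$c$, go round it $m$ times, retrace the approach, and let $m\to\infty$.

Now let $z$ be a vertex on a geodesic from $x$ to $y$. Suppose that a walk of
length $\ell$ from $y$ to $x$ stays at distance at least $t\in\mathbb N$ from $z$.
Take $F=\max(t-\dist(\cdot,z),0)$ and $G=\dist(\cdot,x)$. The closed walk formed by
the geodesic and the detour has $I=t^2$ and length at most $2\ell$. So
$\ell\ge t^2/2M$, and Bonk's criterion applies to each component of $\Gamma$.
\end{proof}

\section{On finite depth and single generation}

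In finite depth the relations can be made to present $P$ exactly. Only Section 3
is needed for this, since $a_L(n)=O(n)$ is already visible in the spanning tangles
of \cite[Proposition 1]{KT}.

\begin{corollary}
Let $P$ have finite depth and let $L$ be any non-empty finite generating set. There
is a Dehn skein theory $\mathcal R$ on $L$ such that $P$ is the quotient of the
universal planar algebra on $L$ by the planar ideal generated by $\mathcal R$.
\end{corollary}

\begin{proof}
Start with any Dehn skein theory on $L$. By \cite[Theorem 6 and Proposition 9]{KT},
the kernel of the map from the universal planar algebra on $L$ to $P$ is generated
by finitely many elements $g$. For each $g$, choose a diagram $D$ of the same
colour $n$ that has more than $a_L(n)$ boxes and more boxes than any diagram in
$g$. There is a reducing relation $D=x$. Then $D=x+g$ is also a reducing relation,
and we adjoin both.
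\end{proof}

For example, closed diagrams in the generator of the extended Haagerup planar
algebra \cite{BMPS} can be evaluated by finitely many relations without ever
increasing the number of boxes.

\begin{corollary}
If the principal graphs of $P$ are hyperbolic, then $P$ is generated by a single
element, and there is a Dehn skein theory on that element.
\end{corollary}

\begin{proof}
We use the device of \cite[Proposition 7]{KT}. By Theorem \ref{main} there are
finitely many generators. We may assume that they have even colours and, after
adding scalars, non-zero traces. Place them side by side. Closing off all but one
recovers a non-zero multiple of that one, so the resulting element generates $P$.
Now apply the last assertion of Theorem \ref{main}.
\end{proof}

\begin{corollary}
Only countably many pairs of hyperbolic graphs, and in particular only countably
many pairs of trees, are principal graphs of subfactor planar algebras.
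\end{corollary}

\begin{proof}
A Dehn skein theory consists of finite combinatorial data and a finite tuple of
complex coefficients. There are countably many possibilities for the former, and
$\mathrm{Aut}(\mathbb C)$ has countably many orbits on the latter. Suppose that two
theories have the same data and that their coefficients are conjugate under a field
automorphism. Then so are the values of all closed diagrams. The automorphism
therefore induces ring isomorphisms of the box spaces that are compatible with all
tangles. So the two planar algebras have the same Bratteli diagrams, and the same
principal graphs.
\end{proof}

\begin{remark}
If $P$ is finitely generated and one of its principal graphs is not hyperbolic,
then Proposition \ref{gap} and Theorem \ref{main} give $a_L(n)\ge\epsilon n^2$ for
all large $n$. Thus the quadratic size of Kuperberg's non-elliptic $A_2$ webs
\cite{Kup} reflects the flatness of the Weyl chamber, and no change of generators
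can avoid it.
\end{remark}

\end{document}
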